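\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\calM}{\mathcal M}
\newcommand{\ua}{\underline a}
\newcommand{\lra}{\longrightarrow}

\title[The generalized Steinberg section]{A short construction of the
generalized Steinberg section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the theorem of De Concini and
Maffei \cite{DM} that the simultaneous adjoint quotient of an
admissible sequence of subgroups of a reductive group has a section.
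One arbitrary order of the simple roots serves for the whole sequence,
and the section can be taken with constant component in the opposite
unipotent group. Their parametrization of the Borel subgroup of
$GL(n)$ follows without computation.
\end{abstract}

\maketitle

\section{Introduction}

Steinberg \cite{St} attached to every order of the simple roots of a
simply connected semisimple group a section of its adjoint quotient.
De Concini and Maffei \cite{DM} found a version of this section which
deals with a whole chain of subgroups at once. Let $G$ be a connected
reductive group with simply connected derived group, $B$ a Borel
subgroup and $U^-$ the unipotent radical of an opposite one. To a chain
$L_1\subset\dots\subset L_h=G$ of standard Levi subgroups, and to an
admissible sequence $\calM$ of subgroups $M_i$ lying between $L_i$ and
its derived group, they associate a map
$$r_\calM:B\times U^-\lra\prod_{i=1}^h M_i/\!/Ad(M_i).$$
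(The definitions are recalled in Section 2. The basic example is
$GL(1)\subset\dots\subset GL(n)$.) Their main result, on which their
applications to Poisson commutative algebras and to quantum groups
depend, is that $r_\calM$ has a section \cite[Theorem 2.19]{DM}. We
reprove it here, with the same hypotheses and in every characteristic,
as Theorem \ref{thm:main}.

The argument of \cite{DM}, the only one we know of, begins by
constructing an order of the simple roots adapted to each inclusion
$L_{i-1}\subset L_i$. In general no order is adapted to all the
inclusions \cite[Remark 2.9]{DM}. The order must therefore be changed
along the way, and the induction has to keep track of the resulting
conjugating morphisms, Weyl group elements and torus actions
\cite[Lemmas 2.3, 2.7, 2.10, 2.12, 2.13]{DM}.

We replace these steps by one fact, Proposition \ref{prp:key}, which
holds for every order. Let $U$ be the unipotent radical of $B$, let $n$
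represent the product of the simple reflections, and let $V$ be the
unipotent radical of a standard parabolic subgroup containing no simple
factor of $G$. Then, for any $x,y\in UnU$, the coset $Vx$ contains a
conjugate of $y$. The proof needs only the commutator formula and a
remark on roots. Since $x$ is arbitrary, no normal form has to be
carried from one Levi subgroup to the next. We also get slightly more
than \cite{DM}: the $U^-$ component of our section is a constant $C$,
independent of the sequence. In Section 3 this gives at once the
parametrization of the Borel subgroup of $GL(n)$ which is obtained in
\cite[Theorem 3.3]{DM} by a separate computation of minors.

The idea of keeping the second component constant comes from that
treatment of $GL(n)$. Its additive counterpart is the section by
Hessenberg matrices of Kostant and Wallach \cite{KW}. From \cite{DM} we
also keep the plan of climbing the chain one step at a time, and the
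handling of the tori at the end. Proposition \ref{prp:key} was
suggested by the theory of the orbits on $G$ of pairs of elements of a
parabolic subgroup with the same Levi component, see \cite{Lu,LY,PWZ}.
There the orbits are described over a field, in terms of minimal coset
representatives. We need families and an arbitrary order, and we use no
result of that theory. Nor do we use the description of the
$U$-conjugacy classes in $UnU$ given in \cite[8.9]{St} and \cite{HL}.

\section{Construction of the simultaneous section}

Throughout, $\mk$ is an algebraically closed field and $G$ is a
connected reductive group over $\mk$ whose derived group $G^{ss}$ is
simply connected. Levi subgroups inherit this property. Fix opposite
Borel subgroups $B=TU$ and $B^-=TU^-$, and let $\Delta$ be the set of
simple roots, viewed also as the Dynkin diagram. The support of a root
is the set of simple roots occurring in it. Let $U_\gamma$ be the root
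subgroup of a root $\gamma$. For $\alpha\in\Delta$, parametrize
$U_\alpha$ and $U_{-\alpha}$ by $X_\alpha(a)$ and $Y_\alpha(a)$, the
images of the elementary matrices under a root homomorphism
$SL(2)\to G$. The reflection $s_\alpha$ is represented by
$$\dot s_\alpha=X_\alpha(1)Y_\alpha(-1)X_\alpha(1).$$

Choose, once and for all, any order $\alpha_1,\dots,\alpha_m$ of
$\Delta$, and abbreviate the subscript $\alpha_j$ to $j$. Put
$w=s_1\cdots s_m$, $\dot w=\dot s_1\cdots\dot s_m$ and, for
$a\in\mk^\Delta$,
$$St(a)=X_1(a_1)\dot s_1\cdots X_m(a_m)\dot s_m,\qquad
C=Y_1(-1)\cdots Y_m(-1)\in U^-.$$
Then
\begin{equation}\label{eq:cell}
St(a)\in U\dot w,\qquad C\in U\dot wU.
\end{equation}
The first relation holds because the roots
$s_1\cdots s_{j-1}(\alpha_j)$ are positive. For the second, we have
$Y_j(-1)\in U\dot s_jU=U_{\alpha_j}\dot s_jU$, so that
$C\in U_{\alpha_1}\dot s_1\cdots U_{\alpha_m}\dot s_mU=St(\mk^\Delta)U$.

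\subsection{The Steinberg section of a reductive group}\label{ssec:St}
Choose characters $\omega_j$ of $T$ with
$\langle\omega_j,\check\alpha_i\rangle=\delta_{ij}$, and let $\xi_j$ be
the character of the irreducible $G$-module of highest weight
$\omega_j$. In other words, extend the fundamental representations of
$G^{ss}$ to $G$ in any way. The map
$$p=(\xi_1,\dots,\xi_m):G\lra\mk^\Delta$$
is invariant under conjugation, and its restriction to $G^{ss}$
identifies $G^{ss}/\!/Ad(G^{ss})$ with $\mk^\Delta$
\cite[Theorem 6.1]{St}.

The next statement is \cite[Theorem 7.9]{St} with a parameter in $T$,
as in \cite[Proposition 2.5]{DM}. The proof is Steinberg's, and we
include it for completeness.

\begin{proposition}\label{prp:St}
The map $(t,a)\mapsto\big(t,p(t\,St(a))\big)$ is an automorphism of the
variety $T\times\mk^\Delta$.
\end{proposition}

\begin{proof}
Let $E=\bigoplus E_\mu$ be the weight decomposition of the module with
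character $\xi_j$. The $i$-th factor of $St(a)$ shifts weights by
multiples of $\alpha_i$, and the $\alpha_i$ are linearly independent.
So the diagonal block $E_\mu\to E_\mu$ of $St(a)$ is the product of the
corresponding blocks of its factors. Put
$\mu_i=\langle\mu,\check\alpha_i\rangle$. Since
$\dot s_iE_\mu=E_{\mu-\mu_i\alpha_i}$, the block of $X_i(a_i)\dot s_i$
is zero if $\mu_i<0$, and is $a_i^{\mu_i}$ times a constant operator
otherwise. Hence
$$\xi_j(t\,St(a))=\sum_\mu c_\mu\,\mu(t)\,a_1^{\mu_1}\cdots
a_m^{\mu_m},\qquad c_\mu\in\mk,$$
the sum being over the dominant weights of $E$. On the highest weight
line the block of $X_i(-1)\dot s_i=Y_i(-1)X_i(1)$ is $1$ for all $i$,
so $c_{\omega_j}=-1$.

Write the sum of the positive coroots as
$2\check\rho=\sum d_i\check\alpha_i$, and give $a_i$ the degree
$d_i>0$. The monomial attached to $\mu$ has degree
$\langle\mu,2\check\rho\rangle$, which is less than $d_j$ unless
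$\mu=\omega_j$. Thus $\xi_j(t\,St(a))$ equals $-\omega_j(t)a_j$ plus a
polynomial over $\mk[T]$ in the $a_i$ with $d_i<d_j$. Solving for the
$a_j$ in order of increasing degree gives the inverse morphism.
\end{proof}

\subsection{The double coset of a Coxeter element and one Levi
subgroup}
We need only one property of the action of $w$ on the roots.

\begin{lemma}\label{lem:root}
Let $\alpha,\delta\in\Delta$ be adjacent, and let $\gamma$ be a
positive root whose support contains $\alpha$ but not $\delta$. Then
one of $w\gamma$, $w^{-1}\gamma$ is a positive root whose support
contains $\delta$.
\end{lemma}

\begin{proof}
Apply the reflections to $\gamma$ one at a time, choosing between $w$
and $w^{-1}$ so that $s_\delta$ acts before $s_\alpha$. A simple
reflection $s_\beta$ alters only the coefficient of $\beta$. So the
root $\gamma'$ on which $s_\delta$ acts has a positive coefficient at
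$\alpha$, hence is positive, and has coefficient zero at $\delta$. The
coefficient of $\delta$ in $s_\delta\gamma'$ is then
$-\langle\gamma',\check\delta\rangle>0$, and the remaining reflections
leave it unchanged.
\end{proof}

Let $A$ be the coordinate ring of an affine variety $Z$. For a closed
subgroup $K\subset G$, let $K(A)$ be the group of morphisms $Z\to K$.
By working in these groups we make all our choices algebraic in the
parameters. Since $U$ is, as a variety, the product of its root
subgroups, $U(A)$ is generated by the $U_\gamma(A)$ with $\gamma>0$.
Chevalley's commutator formula is a polynomial identity, so it holds in
$U(A)$: for positive roots $\gamma,\beta$, the commutator of elements
of $U_\gamma(A)$ and $U_\beta(A)$ is a product of elements of the root
groups $U_{i\gamma+j\beta}(A)$ with $i,j>0$.

\begin{proposition}\label{prp:key}
Let $L$ be a standard Levi subgroup whose set of simple roots
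$\Delta_L$ contains no connected component of $\Delta$, and let $V$ be
the unipotent radical of $LB$. Let $n\in T(A)\dot w$ and
$x,y\in U(A)\,n\,U(A)$. Then there is $v\in V(A)$ such that $vx$ is
conjugate to $y$ under $U(A)$.
\end{proposition}

\begin{proof}
In this proof $U,V,U_\gamma$ stand for $U(A),V(A),U_\gamma(A)$. For
$x,y\in UnU$ write $x\sim y$ if $y=uvxu^{-1}$ for some $u\in U$ and
$v\in V$. This is an equivalence relation because $V$ is normal in $U$,
and we must show that it has a single class. Set
$$N=\{z\in U: zx\sim x\text{ for all }x\in UnU\}.$$
This is a subgroup of $U$ containing $V$. It is normal, since for
$z\in N$ and $u\in U$ we have
$uzu^{-1}x\sim z(u^{-1}xu)\sim u^{-1}xu\sim x$. For $z\in N$ we also
have $xz\sim zx\sim x$. Consequently, for $u,u'\in U$,
\begin{equation}\label{eq:modN}
\text{the class of $unu'$ depends only on the images of $u,u'$ in
$U/N$.}
\end{equation}
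So it suffices to prove that $N=U$.

Call a positive root $\gamma$ \emph{bad} if $U_\gamma\not\subset N$,
and suppose that bad roots exist. The union $J$ of their supports lies
in $\Delta_L$, because $V\subset N$. By the hypothesis on $\Delta_L$,
some $\alpha\in J$ is adjacent to a simple root $\delta\notin J$. Among
the bad roots whose support contains $\alpha$, take one, $\gamma$, of
maximal height. Let $z\in U_\gamma$.

By maximality, no root $i\gamma+j\beta$ with $\beta>0$ and $i,j>0$ is
bad. So $z$ is central modulo $N$, by the commutator formula. For any
$x=unu'$ we then get from \eqref{eq:modN}
\begin{align*}
zx&\sim uz\,n\,u'=u\,n\,(n^{-1}zn)u',\\
zx\sim xz&\sim u\,n\,zu'=u(nzn^{-1})\,n\,u'.
\end{align*}
By Lemma \ref{lem:root}, one of $w^{-1}\gamma$, $w\gamma$ is a positive
root with $\delta$ in its support, and such a root is not bad. So one
of $n^{-1}zn\in U_{w^{-1}\gamma}$ and $nzn^{-1}\in U_{w\gamma}$ lies in
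$N$. In either case \eqref{eq:modN} gives $zx\sim x$. Thus
$U_\gamma\subset N$, a contradiction. Hence no root is bad, and $N=U$.
\end{proof}

\subsection{Steinberg sections along a sequence of Levi subgroups}
Let $L_1\subset\dots\subset L_h=G$ be standard Levi subgroups, with
simple roots $\Delta_1\subset\dots\subset\Delta_h$. Let $V_i$ be the
unipotent radical of $L_iB$, put $U_{L_i}=U\cap L_i$, and let
$\pi_i:L_iB\to L_i$ and $\pi_i^-:L_iB^-\to L_i$ be the Levi
projections. Restricting our order to $\Delta_i$, define $\dot w_i$,
$St_i$ and $C_i$ for $L_i$ as we did for $G$. The homomorphism
$\pi_i^-$ fixes $Y_\alpha(-1)$ for $\alpha\in\Delta_i$ and kills the
other factors of $C$, so
$$\pi_i^-(C)=C_i.$$

\begin{definition}[\cite{DM}]
The sequence $L_1\subset\dots\subset L_h$ is \emph{ss-admissible} if no
two consecutive terms have a simple factor in common. Equivalently,
$\Delta_{i-1}$ contains no connected component of $\Delta_i$, for
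$1<i\leq h$.
\end{definition}

\begin{proposition}\label{prp:chain}
For an ss-admissible sequence there is a morphism
$b:T\times\prod_{i=1}^h\mk^{\Delta_i}\to B$ with the following
property. For all $t\in T$ and $\ua=(a^{(1)},\dots,a^{(h)})$ we have
$b(t,\ua)\in tU$ and, for every $i$,
$$\pi_i\big(b(t,\ua)\big)\,\pi_i^-(C)\quad\text{is conjugate under
$U_{L_i}$ to}\quad t\,St_i(a^{(i)}).$$
\end{proposition}

\begin{proof}
Let $A$ be the coordinate ring of $T\times\prod_i\mk^{\Delta_i}$, and
regard $t$ and $St_i(a^{(i)})$ as elements of $T(A)$ and $L_i(A)$. Put
$L_0=T$, $\Delta_0=\emptyset$, $V_0=U$ and $b_0=t$.

Suppose that $b_{i-1}\in t\,U_{L_{i-1}}(A)$ has been defined. By
\eqref{eq:cell}, both $b_{i-1}C_i$ and $t\,St_i(a^{(i)})$ lie in
$U_{L_i}(A)\,t\dot w_i\,U_{L_i}(A)$. Proposition \ref{prp:key}, applied
to $L_{i-1}\subset L_i$, gives $v_i\in(V_{i-1}\cap L_i)(A)$ such that
$v_ib_{i-1}C_i$ is conjugate to $t\,St_i(a^{(i)})$ under $U_{L_i}(A)$.
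Set $b_i=v_ib_{i-1}\in t\,U_{L_i}(A)$.

Finally take $b=b_h=v_h\cdots v_1t$. For $j>i$ we have
$v_j\in V_{j-1}(A)\subset V_i(A)$. Hence $\pi_i(b)\pi_i^-(C)=b_iC_i$,
and the assertion follows.
\end{proof}

\subsection{Admissible sequences and the simultaneous quotient}
It remains to recall from \cite{DM} the definition of $r_\calM$. Fix an
ss-admissible sequence $L_1\subset\dots\subset L_h=G$.

\begin{definition}[\cite{DM}]
A sequence $\calM=\{M_1\subset\dots\subset M_h\}$ of connected
subgroups with $L_i^{ss}\subset M_i\subset L_i$ is \emph{admissible} if
there are subtori $S_i\subset T$ with $M_i=S_i\ltimes L_i^{ss}$ for all
$i$, and $S_{i+1}\cap M_i=\{1\}$ for $i<h$.
\end{definition}

The map $r_\calM$ depends on a choice of such tori $S_i$, of subtori
$R_i\subset T$ with
$$L_i=(R_i\times S_i\times\dots\times S_h)\ltimes L_i^{ss},$$
and of maps $p_i:L_i\to\mk^{\Delta_i}$ as in \ref{ssec:St}. Let
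$\sigma_i:L_i\to S_i$ be the projection onto the factor $S_i$. It is a
homomorphism, equal to the identity on $S_i$, and trivial on $L_i^{ss}$
and on $S_j$ for $j>i$. The map
$$r_i=(\sigma_i,p_i):L_i\lra S_i\times\mk^{\Delta_i}$$
is invariant under conjugation. Its restriction to $M_i$ gives the
usual identification of $M_i/\!/Ad(M_i)$ with
$S_i\times\mk^{\Delta_i}$. With $S=S_1\times\dots\times S_h$, the
simultaneous quotient is
\begin{gather*}
r_\calM:B\times U^-\lra\prod_{i=1}^hM_i/\!/Ad(M_i)
=S\times\prod_{i=1}^h\mk^{\Delta_i},\\
r_\calM(x,y)=\Big(r_i\big(\pi_i(x)\,\pi_i^-(y)\big)\Big)_{i=1,\dots,h}.
\end{gather*}

\begin{theorem}\label{thm:main}
For every admissible sequence $\calM$ and all choices of $S_i$, $R_i$
and $p_i$, there is a morphism
$$\chi:S\times\prod_{i=1}^h\mk^{\Delta_i}\lra B\times U^-$$
such that $r_\calM\circ\chi$ is an isomorphism onto
$\prod_{i=1}^hM_i/\!/Ad(M_i)$. Moreover $\chi$ can be chosen with
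values in $B\times\{C\}$.
\end{theorem}

\begin{proof}
For $s=(t_1,\dots,t_h)\in S$ put $\bar s=t_1\cdots t_h\in T$. With $b$
as in Proposition \ref{prp:chain}, define
$$\chi(s,\ua)=\big(b(\bar s,\ua),\,C\big).$$
Since $r_i$ is invariant under conjugation and $St_i$ takes values in
$L_i^{ss}$, the $i$-th component of $r_\calM(\chi(s,\ua))$ is
$$r_i\big(\bar s\,St_i(a^{(i)})\big)=
\Big(t_i\,\sigma_i(t_1\cdots t_{i-1}),\;
p_i\big(\bar s\,St_i(a^{(i)})\big)\Big).$$
From the first entries we recover $t_1,t_2,\dots,t_h$ in turn. Once
$\bar s$ is known, Proposition \ref{prp:St} for $L_i$ recovers
$a^{(i)}$ from the second entry. Each of these steps is a morphism
defined on the whole target, and together they give the inverse of
$r_\calM\circ\chi$.
\end{proof}

\begin{remark}
For $\calM=\{G\}$, the product of the two components of $\chi(s,a)$ is
conjugate to $s\,St(a)$, so we are back to Steinberg's section. The
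variants \cite[Proposition 2.14, Lemma 2.20]{DM}, in which the element
of $U^-$ enters through its inverse, follow in the same way from
Propositions \ref{prp:St} and \ref{prp:chain}. The sections are
$\big(b(1,\ua),C^{-1}\big)$ and $\big(b(\bar s,\ua),C^{-1}\big)$.
\end{remark}

\section{The general linear group}

Let $G=GL(n)$ and, as in \cite[Section 3]{DM}, let $B$ consist of the
lower triangular matrices. In terms of the matrix units $e_{ij}$, take
$X_j(a)=1-ae_{j+1,j}$ and $Y_j(a)=1-ae_{j,j+1}$. Then
$$C=(1+e_{12})(1+e_{23})\cdots(1+e_{n-1,n})$$
is the upper triangular matrix whose entries on and above the diagonal
all equal $1$. Let
$$\Pi:B\lra\prod_{i=1}^n(\mk^*\times\mk^{i-1})$$
send $x$ to the coefficients of the characteristic polynomials of the
$n$ upper left square corners of $xC$.

\begin{corollary}[{\cite[Theorem 3.3]{DM}}]
The morphism $\Pi$ is an isomorphism of varieties.
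\end{corollary}

\begin{proof}
Let $M_i=GL(i)$, embedded as the upper left corner, and $L_i=M_iT$. Let
$S_i$ be the torus of the $i$-th diagonal entry and $R_i=\{1\}$, and
define $p_i$ by the exterior powers of $\mk^i$. The upper left
$i\times i$ corner of $xC$ is the product of those of $x$ and $C$. So
$\Pi(x)=r_\calM(x,C)$, up to the signs of the coordinates, and $\Pi$
has a section by Theorem \ref{thm:main}. A section is a closed
embedding. Since $B$ is irreducible and has the same dimension
$n(n+1)/2$ as the target of $\Pi$, this embedding is an isomorphism,
and $\Pi$ is its inverse.
\end{proof}

\end{document}
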